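\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{sectsty}
\usepackage{hyperref}
\sectionfont{\centering}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pH}{{}^{\mathrm p}\mathcal{H}}
\newcommand{\pD}{{}^{\mathrm p}D}
\newcommand{\hH}{\widehat{H}}
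\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{exmp}[subsection]{Examples}
\newtheorem{parag}[subsection]{}
\numberwithin{equation}{subsection}

\title{Integral Hard Lefschetz and Vanishing Theorems\\ over the Witt Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vanishing theorems given by the Deligne--Illusie decomposition and the Cartier transform require an ample line bundle, or a lifting of a suitable logarithmic structure. In this article, we replace these requirements by a topological condition in characteristic zero. More precisely, let $f:\fX\ra\fY$ be a morphism of projective schemes over the Witt vectors of a perfect field of characteristic $p,$ with $\fX$ smooth of relative dimension $n\le p-2,$ and let $\cA$ be an ample line bundle on $\fY.$ We prove that the torsion of $H^i(\fX,\omega_{\fX}\otimes f^*\cA)$ is killed by the denominator of the relative hard Lefschetz theorem for the geometric generic fiber of $f.$ When that theorem holds with $\Z_p$-coefficients, we deduce the vanishing theorems of Kawamata--Viehweg, Grauert--Riemenschneider and Koll\'ar for the special fiber of $f,$ however degenerate it may be. We obtain the same conclusions, with no topological hypothesis, for generically finite morphisms whose exceptional locus in characteristic zero has dimension at most $(n+1)/2.$
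\end{abstract}

\tableofcontents

\section{Introduction}

\begin{parag}
Let $k$ be a perfect field of characteristic $p,$ $W$ its ring of Witt vectors and $X$ a smooth projective $k$-scheme of dimension $n\le p$ that lifts modulo $p^2.$ Deligne and Illusie proved that the de Rham complex of $X$ decomposes, and Raynaud deduced that
\begin{equation}\label{KV}
H^j(X,L^{-1})=0\qquad (j<n)
\end{equation}
for every ample line bundle $L$ (\cite{DI} 2.8). The decomposition is the case of trivial coefficients of the Cartier transform of Ogus and Vologodsky \cite{OV}. Kato extended it to log smooth morphisms (\cite{Kato} 4.12), and Fersi \cite{Fersi} recently constructed a local Cartier transform for log smooth morphisms that lift over $W$ together with their exact relative Frobenius.

In characteristic zero, the Kawamata--Viehweg theorem gives \eqref{KV} for $L$ nef and big. Together with the theorems of Grauert--Riemenschneider and Koll\'ar \cite{Kollar} on the higher direct images of $\omega_X,$ this is the form of vanishing used in birational geometry. It is natural to ask whether these theorems also hold for liftable varieties. Deligne and Illusie obtained \eqref{KV} for nef and big line bundles on liftable surfaces (\cite{DI} 2.8, see also \cite{EV} \S11). To our knowledge, the question has remained open in dimension $\ge3.$ Some hypothesis is necessary, since Grauert--Riemenschneider vanishing fails for threefolds in every positive characteristic \cite{BBK}.
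\end{parag}

\begin{parag}
The known approach is logarithmic. One writes $L$ as the sum of an ample $\Q$-divisor and a small effective one, makes the latter a normal crossings divisor by blowing up, and applies the logarithmic decomposition theorem (\cite{Hara} \S3, \cite{Xie}). This requires a lifting of the resulting log smooth scheme. A lifting of $(X,L)$ does not provide one, because the exceptional locus of $L$ may have bad reduction even though $X$ does not.

The recent decomposition theorems of Petrov \cite{Petrov} and Ishizuka--Yoshikawa \cite{IY} remove the bound on the dimension for many varieties, but their applications to vanishing still concern ample line bundles. Bhatt \cite{BhattCM} treats semiample and big line bundles on arbitrary flat models, but obtains vanishing only up to finite covers.

In this article, we make no attempt to control the reduction of the exceptional locus. We use instead the topology of the contraction in characteristic zero.
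\end{parag}

\begin{parag}\label{introsetting}
We now state our results. Let $\fX$ be a smooth projective $W$-scheme with geometrically connected fibers of dimension $n\ge1,$ $f:\fX\ra\fY$ a morphism to a projective $W$-scheme and $\cA$ an ample line bundle on $\fY.$ We denote by $f_k:X\ra Y$ the special fiber of $f,$ by $f_C:\fX_C\ra\fY_C$ its geometric generic fiber and by $\kappa$ the dimension of the image of $f_C.$ We set $\omega_{\fX}=\Omega^n_{\fX/W}.$

We say that \emph{hard Lefschetz holds over $\Z_p$ for $f_C$} if the perverse sheaves $\pH^j(Rf_{C*}\Z_p)$ are torsion-free and if, for the first Chern class $\eta$ of some $f_C$-ample line bundle, the morphisms
$$\eta^i:\pH^{n-i}(Rf_{C*}\Z_p)\ra\pH^{n+i}(Rf_{C*}\Z_p)\qquad(i\ge0)$$
are isomorphisms. They are always isomorphisms after inverting $p,$ by the relative hard Lefschetz theorem \cite{BBD}.
\end{parag}

\begin{theorem}[\ref{conditions}, \ref{vanishing}]\label{introA}
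Suppose that $n\le p-2$ and that one of the following conditions is satisfied:
\begin{enumerate}
\item[(a)] Hard Lefschetz holds over $\Z_p$ for $f_C.$
\item[(b)] There is a finite set $S$ of closed points of $\fY_C$ such that $f_C$ is semismall over the complement of $S$ and $H_i(f_C^{-1}(S),\Z_p)$ is torsion-free for $i\ge n.$
\item[(c)] We have $\kappa=n,$ and the locus where $f_C$ is not quasi-finite has dimension at most $(n+1)/2.$
\end{enumerate}
Then:
\begin{enumerate}
\item The $W$-modules $H^i(\fX,\omega_{\fX}\otimes f^*\cA)$ are free.
\item The sheaves $R^if_*\omega_{\fX}$ are flat over $W,$ and their reductions are the sheaves $R^if_{k*}\omega_X.$
\item \emph{(Kawamata--Viehweg)} $H^j(X,f_k^*\cA^{-1})=0$ for $j<\kappa.$
\item \emph{(Grauert--Riemenschneider)} $R^if_{k*}\omega_X=0$ for $i>n-\kappa.$
\item \emph{(Koll\'ar)} $H^q(Y,R^if_{k*}\omega_X\otimes\cA)=0$ for all $q>0$ and all $i.$
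\end{enumerate}
\end{theorem}

The three conditions involve only the generic fiber. The morphism $f_k$ may be inseparable, and it may contract subvarieties that do not lift. Condition (c) holds for every generically finite morphism when $n=3,$ and for every generically finite morphism that contracts no divisor in characteristic zero when $n=4$ or $5.$

Case (a) comes from a bound that holds for every $f.$ In \ref{defexp}, we attach to $(f_C,\eta)$ integers $a_m(f_C,\eta)\ge0,$ for $0\le m<n.$ They measure the denominators in the relative hard Lefschetz theorem, and they vanish in case (a).

\begin{theorem}[\ref{almostvan}, \ref{bound1}]\label{introB}
For $1\le j\le\min(n,p-2),$ the torsion submodule of $H^j(\fX,f^*\cA^{-1})$ is killed by $p^{a_{j-1}(f_C,\eta)}.$
\end{theorem}

In particular, the bound depends neither on $\cA$ nor on the choice of the models $\fX$ and $\fY.$

\begin{parag}
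These results do not settle the question for all liftable varieties. We need a lifting over $W,$ and not only modulo $p^2.$ The line bundle has to be the pullback of an ample one, and we lose the dimensions $p-1$ and $p.$ Assertion (1) of \ref{introA} is false without a hypothesis on $f_C$ \eqref{godeaux}, but we do not know whether (3), (4) and (5) require one.
\end{parag}

\begin{parag}
We now describe the proof. We send a torsion class $x\in H^j(\fX,f^*\cA^{-1})$ to the cohomology of the adic generic fiber of $\fY$ with coefficients in $Rf_{C*}\Z_p\otimes\cA^{-1}\otimes\Ox^+,$ and we use three facts.
\begin{enumerate}
\item If $j\le p-2,$ the class $x$ is detected by its image. This follows from the form of the Deligne--Illusie decomposition due to Bhatt--Morrow--Scholze \cite{BMS} and Min \cite{Min}. It is the only place where we use that $W$ is absolutely unramified.
\item As $x$ is torsion, its image comes from the perverse degrees $<j,$ up to the torsion of the perverse cohomology in degree $j.$ This follows from an almost vanishing theorem for perverse $\Fp$-sheaves.
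\item As $x$ is a coherent class of degree $j,$ it vanishes on subvarieties of dimension $j-1.$ Its image is therefore killed by $\eta^{n-j+1}.$
\end{enumerate}
By hard Lefschetz, $\eta^{n-j+1}$ has a left inverse in perverse degrees $<j,$ up to a denominator. This denominator then kills $x.$

The almost vanishing theorem in (2) is due to Bhatt, and rests on the $p$-adic Riemann--Hilbert functor of Bhatt and Lurie (see \cite{BhattCM} and \cite{LanPan} \S2). We give a direct proof, which needs only Artin's vanishing theorem and Scholze's primitive comparison theorem. In characteristic zero, the idea of deducing Koll\'ar's theorems from the decomposition theorem is due to Saito \cite{Saito}. For $\fY=\operatorname{Spec}W,$ the control of coherent torsion by \'etale torsion goes back to Fontaine and Messing \cite{FM}.

In section 3, we introduce the twisted cohomology groups, and in section 4 we prove the almost vanishing theorem. Section 5 contains facts (1) and (3). We study the integers $a_m$ in section 6, bound the torsion in section 7 and deduce the vanishing theorems in section 8.
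\end{parag}

\section{Notations and conventions}

\begin{parag}
We fix an odd prime number $p$ and a perfect field $k$ of characteristic $p.$ We denote by $W$ its ring of Witt vectors, by $K$ the fraction field of $W,$ by $C$ the completion of an algebraic closure of $K$ and by $\fm$ the maximal ideal of $\Ox_C.$ We choose an isomorphism $\Z_p(1)\simeq\Z_p$ over $C$ and omit Tate twists. We set $\varpi=\zeta_p-1$ for a primitive $p$th root of unity $\zeta_p.$ For $s\in\Q_{\ge0},$ we denote by $p^s$ an element of $\Ox_C$ of absolute value $|p|^s.$ Thus $|\varpi|=|p|^{1/(p-1)}.$
\end{parag}

\begin{parag}
Gothic letters denote schemes over $W$ or $\Ox_C,$ and subscripts denote base change. We use the same letter for a vector bundle and for its base changes.
\end{parag}

\begin{parag}
An $\Ox_C$-module, a sheaf of $\Ox_C$-modules or an element of an $\Ox_C$-module is \emph{almost zero} if it is killed by $\fm.$ A morphism is an \emph{almost isomorphism} if its kernel and cokernel are almost zero. For complexes, we apply this to the cohomology. Recall that $\fm^2=\fm.$
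\end{parag}

\begin{parag}\label{perv}
Let $V$ be a scheme of finite type over an algebraically closed field of characteristic zero. We equip $D^b_c(V,\Fp)$ and $D^b_c(V,\Z_p)$ with the middle perverse t-structure \cite{BBD}. We use the following facts (\cite{BBD} 4.1).
\begin{enumerate}
\item The direct image by a finite morphism and the extension by zero along an affine open immersion are t-exact.
\item If $V$ is affine and $\cF$ is a perverse $\Fp$-sheaf, then $H^q_c(V,\cF)=0$ for $q<0.$
\end{enumerate}
For $\cK\in D^b_c(V,\Z_p),$ we set $\cK/p^r=\cK\otimes^L_{\Z_p}\Z/p^r\Z.$ A perverse $\Z_p$-sheaf is \emph{torsion-free} if multiplication by $p$ is a monomorphism. If $\cK\in\pD^{\ge m+1}$ and $\pH^{m+1}(\cK)$ is torsion-free, then $\cK/p\in\pD^{\ge m+1}.$
\end{parag}

\begin{parag}\label{semismall}
A proper morphism $g:U\ra V,$ with $U$ smooth of pure dimension $n,$ is \emph{semismall} if, for every $d\ge0,$ the locus in $V$ over which the fibers have dimension $\ge d$ is empty or of dimension $\le n-2d.$ In this case, $Rg_*\Fp[n]$ is perverse.
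\end{parag}

\begin{parag}\label{uncountable}
For an extension $k\subset k'$ of perfect fields, $W(k)\ra W(k')$ is faithfully flat. The hypotheses of \ref{introA} are preserved by such an extension, the integers $a_m$ do not increase, and the conclusions of \ref{introA} and \ref{introB} descend. We therefore \emph{suppose from now on that $k$ is algebraically closed and uncountable}. It is then the residue field of $\Ox_C.$
\end{parag}

\section{Twisted cohomology of constructible sheaves}

\begin{parag}\label{deftwisted}
Let $\fV$ be a projective $\Ox_C$-scheme and $\fV_C^{\ad}$ the adic space associated with its generic fiber. The specialization map defines a morphism of ringed topoi from the \'etale topos of $\fV_C^{\ad},$ ringed by $\Ox^+,$ to the Zariski topos of $\fV.$ For a vector bundle $\cE$ on $\fV,$ we denote by $\cE^+$ its inverse image, which is a locally free $\Ox^+$-module.

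We keep the same notation for an \'etale sheaf on $\fV_C$ and for its inverse image on $\fV_C^{\ad}.$ For $\cF\in D^b_c(\fV_C,\Fp)$ and $\cK\in D^b_c(\fV_C,\Z_p),$ we set
\begin{align*}
H^q(\cF,\cE)&=H^q_{\text{\'et}}\left(\fV_C^{\ad},\ \cF\otimes_{\Fp}\cE^+/p\right),\\
\hH^q(\cK,\cE)&=H^q\Big(R\varprojlim_r R\Gamma_{\text{\'et}}\left(\fV_C^{\ad},\ \cK/p^r\otimes^L_{\Z/p^r\Z}\cE^+/p^r\right)\Big).
\end{align*}
These are cohomological functors of $\cF$ and $\cK$ respectively, with values in $\Ox_C$-modules. The first one is functorial for morphisms $\cE/p\ra\cE'/p,$ and a short exact sequence of vector bundles induces a long exact sequence.
\end{parag}

\begin{theorem}[\cite{ScholzeSurvey} 3.13]\label{primitive}
Let $u:V'\ra V$ be a proper morphism of schemes of finite type over $C$ and $\cF$ a constructible $\Fp$-sheaf on $V'.$ For every $i,$ the canonical morphism
$$(R^iu_*\cF)\otimes\Ox^+/p\ra R^iu^{\ad}_*(\cF\otimes\Ox^+/p)$$
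of \'etale sheaves on $V^{\ad}$ is an almost isomorphism.
\end{theorem}

\begin{corollary}\label{projection}
Let $u:\fV'\ra\fV$ be a morphism of projective $\Ox_C$-schemes, $\cE$ a vector bundle on $\fV,$ $\cF\in D^b_c(\fV'_C,\Fp)$ and $\cK\in D^b_c(\fV'_C,\Z_p).$ The canonical morphisms
$$H^q(Ru_{C*}\cF,\cE)\ra H^q(\cF,u^*\cE),\qquad \hH^q(Ru_{C*}\cK,\cE)\ra\hH^q(\cK,u^*\cE)$$
are almost isomorphisms.
\end{corollary}

\begin{proof}
The first assertion follows from \ref{primitive} and the projection formula for the locally free module $\cE^+/p.$ By d\'evissage, we get the same assertion modulo $p^r$ for every $r.$ The second assertion follows, since $\varprojlim$ and $\varprojlim^1$ of a system of almost zero modules are almost zero.
\end{proof}

\begin{definition}
A vector bundle $\cE$ on a projective $\Ox_C$-scheme $\fV$ is \emph{negative} if $H^q(\cF,\cE)$ is almost zero for every perverse $\Fp$-sheaf $\cF$ on $\fV_C$ and every $q<0.$ A vector bundle on a projective $W$-scheme is \emph{negative} if its base change to $\Ox_C$ is.
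\end{definition}

\begin{lemma}\label{negative}
Let $\cE$ be a negative vector bundle on a projective $\Ox_C$-scheme $\fV.$
\begin{enumerate}
\item The kernel of a surjection from $\cE$ to a negative vector bundle is negative.
\item Let $\cQ\in D^b_c(\fV_C,\Z_p)$ be such that $\cQ/p\in\pD^{\ge m+1}.$ Then $\hH^q(\cQ,\cE)$ is almost zero for $q\le m,$ and so is the torsion submodule of $\hH^{m+1}(\cQ,\cE).$
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the long exact sequence. For the second, let $M$ be the complex whose cohomology is $\hH^*(\cQ,\cE).$ It is the derived limit of the complexes $M/p^r,$ and $H^q(M/p)=H^q(\cQ/p,\cE).$ The perverse filtration of $\cQ/p$ shows that this module is almost zero for $q\le m.$ The same then holds for $H^q(M/p^r)$ and for $H^q(M).$ Finally, the kernel of $p^r$ on $H^{m+1}(M)$ is a quotient of $H^m(M/p^r).$
\end{proof}

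\section{Almost vanishing for perverse sheaves}

The goal of this section is to give a direct proof of the following form of Bhatt's almost Kodaira vanishing theorem.

\begin{theorem}\label{almostvan}
Let $\fV$ be a projective $\Ox_C$-scheme and $\cA$ an ample line bundle on $\fV.$ Then $\cA^{-1}$ is negative.
\end{theorem}

\begin{parag}
We say that a finite morphism $u:V'\ra V$ of schemes of finite type over $C$ is a \emph{root cover} if, Zariski locally on $V,$ it is a composition of morphisms of the form
$$\operatorname{Spec}B[z]/(z^e-g)\ra\operatorname{Spec}B,\qquad g\in B,\ e\ge1.$$
The following lemma requires no transversality. A similar d\'evissage appears in (\cite{BhattTowers} \S3).
\end{parag}

\begin{lemma}\label{rootcover}
Let $u:V'\ra V$ be a root cover and $\cF$ a perverse $\Fp$-sheaf on $V.$ Then $u^*\cF$ is perverse, and $\cF\ra u_*u^*\cF$ is a monomorphism of perverse sheaves.
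\end{lemma}

\begin{proof}
The assertion is local on $V$ and stable under composition, so we may suppose that $u$ is defined by one equation $z^e=g.$ Let $j$ be the inclusion of the open subscheme where $g$ is invertible. Over it, $u$ is finite \'etale, and over its complement, $u$ is a universal homeomorphism. Hence $u_*\Fp/\Fp=j_!\mathcal{L}$ for a local system $\mathcal{L}.$ By the projection formula, the cone of $\cF\ra u_*u^*\cF$ is $j_!(j^*\cF\otimes\mathcal{L}),$ which is perverse because $j$ is affine. It follows that $u_*u^*\cF$ is perverse and that the morphism is a monomorphism. As $u_*$ is t-exact and conservative, $u^*\cF$ is perverse.
\end{proof}

\begin{parag}\label{tower}
Let $\PP=\PP^N_{\Ox_C},$ with coordinates $x_0,\hdots,x_N.$ For $\cF\in D^b_c(\PP_C,\Fp)$ and $e\in\Z,$ we set $H^q(\cF,e)=H^q(\cF,\Ox(e)).$ For $r\ge0,$ let $\pi_r:\PP\ra\PP$ be the morphism that raises the coordinates to the power $p^r.$

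Let $g\in\Ox_C[x_0,\hdots,x_N]$ be a nonzero form of degree $d\ge1.$ We denote by $w_r:\fV_r\ra\PP$ the cyclic cover defined by
$$z_r^{p^r}=g\big(x_0^{p^r},\hdots,x_N^{p^r}\big),\qquad z_r\in\Gamma(\fV_r,w_r^*\Ox(d)),$$
and we set $v_r=\pi_r\circ w_r.$ The generic fibers of $\pi_r,$ $w_r$ and $v_r$ are root covers. Raising the $x_i$ and $z_{r+1}$ to the power $p$ defines a morphism $\fV_{r+1}\ra\fV_r$ compatible with $v_{r+1}$ and $v_r,$ under which $z_r$ becomes $z_{r+1}^p.$ We have $\fV_0=\PP$ and $z_0=g.$
\end{parag}

\begin{lemma}\label{kill}
Keep the notation of \ref{tower}. Let $\cF$ be a perverse $\Fp$-sheaf on $\PP_C,$ $q<0,$ $c\in H^q(\cF,-d)$ and $\epsilon\in\fm.$ There exists $r\ge0$ such that
$$z_r^{p^r-1}\,v_r^*(\epsilon c)=0\quad\text{in}\quad H^q\big(v_r^*\cF,\ w_r^*\Ox(-d)\big).$$
\end{lemma}

\begin{proof}
Let $j_r:U_r\ra\fV_{r,C}$ be the complement of the divisor $z_r=0.$ Consider the \'etale sheaves on $\PP_C^{\ad}$
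$$\cS_r=v_{r*}\big((w_r^*\Ox(-d))^+/p\big),\qquad \cS'_r=v_{r*}\big(j_{r!}\Fp\otimes\Ox^+/p\big).$$
They form inductive systems. The morphism $\cS'_r\ra\cS'_{r+1}$ is the pullback, and $\cS_r\ra\cS_{r+1}$ is the pullback followed by multiplication by $z_{r+1}^{p-1}.$ Thus $\cS_0\ra\cS_r$ is the pullback followed by multiplication by $z_r^{p^r-1}.$

In a neighborhood of a point where it vanishes, $z_r$ is divisible by $p$ in $(w_r^*\Ox(d))^+.$ Multiplication by $z_r$ therefore defines morphisms $\cS_r\ra\cS'_r,$ which commute with the transition morphisms. We claim that
\begin{equation}\label{colim}
\varinjlim\cS_r\ra\varinjlim\cS'_r
\end{equation}
is an almost isomorphism. We check it on the stalks at a geometric point $\xi,$ after trivializing $\Ox(d)^+$ near $\xi.$

Suppose that $g(\xi)=0.$ Then the stalk of $\cS'_r$ is zero. Above the neighborhood $|g|\le|p|^{p^{r+1}}$ of $\xi,$ the section $z_{r+1}$ is divisible by $p,$ so $\cS_r\ra\cS_{r+1}$ is zero there. Both sides of \eqref{colim} have zero stalk.

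Suppose that $g(\xi)\ne0.$ Then $|g|\ge|p|^s$ near $\xi$ for some integer $s.$ Above this neighborhood, $z_r$ divides $p^{s/p^r},$ so the kernel and the cokernel of $\cS_r\ra\cS'_r$ are killed by $p^{s/p^r}.$ The claim follows by letting $r$ go to infinity.

The morphism $v_r$ is finite, so $v_{r*}$ is exact and satisfies the projection formula (\cite{Huber} 2.6). By \ref{primitive}, $H^q(\PP_C^{\ad},\cF\otimes\cS'_r)$ is then almost isomorphic to $H^q_c(U_r,v_r^*\cF)\otimes\Ox_C/p.$ This module is zero, since $U_r$ is affine, $v_r^*\cF$ is perverse \eqref{rootcover} and $q<0.$ As $\PP_C^{\ad}$ is quasi-compact and quasi-separated, its cohomology commutes with filtered inductive limits. Hence
$$\varinjlim H^q(\PP_C^{\ad},\cF\otimes\cS_r)=\varinjlim H^q\big(v_r^*\cF,w_r^*\Ox(-d)\big)$$
is almost zero, and the image of $\epsilon c$ vanishes at some finite level.
\end{proof}

\begin{proposition}\label{projspace}
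For every perverse $\Fp$-sheaf $\cF$ on $\PP_C,$ every $d\ge1$ and every $q<0,$ the module $H^q(\cF,-d)$ is almost zero.
\end{proposition}

\begin{proof}
The assertion is clear for $q<-N,$ since $\cF$ lies in $D^{\ge-N}.$ We fix $q<0$ and suppose that it holds in all degrees $<q,$ for all $\cF$ and $d.$ This has two consequences in degree $q.$

\medskip\noindent
(A) \emph{If $u:\fV\ra\PP$ is finite, $u_C$ is a root cover and $e\ge1,$ then the kernel of the pullback $H^q(\cF,-e)\ra H^q(u^*\cF,u^*\Ox(-e))$ is almost zero.}

Indeed, by \ref{projection}, this kernel is almost a quotient of $H^{q-1}(\cF',-e),$ where $\cF'$ is the cone of $\cF\ra u_*u^*\cF.$ This cone is perverse by \ref{rootcover}.

\medskip\noindent
(B) \emph{If $t\ge1,$ $e>(N+1)t$ and $y\in H^q(\cF,-e)$ is not almost zero, then one of the classes $x_i^ty\in H^q(\cF,-e+t)$ is not almost zero.}

Indeed, the Koszul complex of $(x_0^t,\hdots,x_N^t)$ is an exact sequence of vector bundles
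$$0\ra\Ox(-e)\ra\Ox(-e+t)^{N+1}\ra\cdots\ra\Ox(-e+(N+1)t)\ra0$$
in which all the twists are negative. If $\cG$ is the cokernel of $\Ox(-e)\ra\Ox(-e+t)^{N+1},$ the induction hypothesis shows that $H^{q-1}(\cF,\cG)$ is almost zero. This proves (B).

\medskip
Suppose now that $c\in H^q(\cF,-d)$ is not almost zero. By (A), we may pull $c$ back by some $\pi_s$ and suppose that $d\ge N+1.$ Choose $\epsilon\in\fm$ such that $\epsilon c$ is not almost zero.

For each nonzero form of degree $d$ over $k,$ choose a lifting $g=\sum_Ib_Ix^I$ over $\Ox_C$ and an integer $r$ as in \ref{kill}. Since $k$ is uncountable, one value of $r$ occurs for a set $\Sigma$ of forms whose reductions are Zariski dense in the space of forms of degree $d.$ We fix this $r$ and set $\tau=p^{1/p^r}.$ As $pc=0,$ there is a multiple $c'=\tau^i\epsilon c$ that is not almost zero and such that $\tau c'$ is almost zero. By (A), the class
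$$y=\pi_r^*c'\in H^q(\pi_r^*\cF,-dp^r)$$
is not almost zero.

Let $g\in\Sigma.$ Choose $\beta_I\in\Ox_C$ with $\beta_I^{p^r}=b_I$ and set $G=\sum_I\beta_Ix^I.$ On $\fV_r,$ the section $(z_r-w_r^*G)^{p^r}$ is divisible by $p.$ Hence $z_r-w_r^*G$ is divisible by $\tau$ in $(w_r^*\Ox(d))^+.$ Since $z_r^{p^r-1}w_r^*y=0$ and $\tau y$ is almost zero, the class $w_r^*(G^{p^r-1}y)$ is almost zero. By (A), we deduce that
\begin{equation}\label{Gkills}
G^{p^r-1}y\ \text{is almost zero for every}\ g\in\Sigma.
\end{equation}
Modulo $p,$ we have
$$G^{p^r-1}=\prod_{i=0}^{r-1}\Big(\sum_I\beta_I^{p^i}x^{p^iI}\Big)^{p-1}=\sum_{\nu}\gamma_{\nu}\,\beta^{\nu}M_{\nu}.$$
Here $\nu=\sum_{i<r}p^i\nu_i,$ where each $\nu_i=(\nu_i(I))_I$ runs over the families of nonnegative integers with sum $p-1,$ and
$$\beta^{\nu}=\prod_I\beta_I^{\nu(I)},\qquad M_{\nu}=\prod_I(x^I)^{\nu(I)},\qquad \gamma_{\nu}=\prod_{i<r}\frac{(p-1)!}{\nu_i!}\in\Fp^{\times}.$$
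The families $\nu_i$ are the digits of $\nu$ in base $p,$ so the monomials $\beta^{\nu}$ are pairwise distinct. As $g$ runs over $\Sigma,$ the reductions of the vectors $(\beta_I)_I$ are Zariski dense. We can thus choose finitely many $g\in\Sigma$ for which the matrix $(\beta^{\nu})_{g,\nu}$ is square and invertible modulo $\fm,$ hence invertible over $\Ox_C.$ By \eqref{Gkills}, every class $M_{\nu}y$ is almost zero. In other words,
\begin{equation}\label{monomials}
\mu_0\,\mu_1^p\cdots\mu_{r-1}^{p^{r-1}}\,y\ \text{is almost zero for all monomials}\ \mu_0,\hdots,\mu_{r-1}\ \text{of degree}\ d(p-1).
\end{equation}

On the other hand, start from $y$ and, for $i=r-1,r-2,\hdots,0$ in this order, apply (B) $d(p-1)$ times with $t=p^i.$ During the step of index $i,$ the integer $e$ decreases from $dp^{i+1}$ to $(d+1)p^i,$ so the condition $e>(N+1)p^i$ is always satisfied. We obtain monomials $\mu_i$ that contradict \eqref{monomials}.
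\end{proof}

\begin{proof}[Proof of \ref{almostvan}]
Choose $e\ge1$ and a closed immersion $h:\fV\ra\PP$ such that $\cA^e=h^*\Ox(1).$ Let $h_1:\fV'\ra\PP$ be the base change of $h$ by the morphism $\PP\ra\PP$ that raises the coordinates to the power $e.$ The $e$th power of the line bundle $\cA|_{\fV'}\otimes h_1^*\Ox(-1)$ is trivial, so this line bundle becomes trivial on a $\mu_e$-torsor $\fV''\ra\fV'.$ We obtain finite morphisms $u:\fV''\ra\fV$ and $h_2:\fV''\ra\PP$ such that $u_C$ is a root cover and $u^*\cA\simeq h_2^*\Ox(1).$

Let $\cF$ be a perverse $\Fp$-sheaf on $\fV_C$ and $q<0.$ By \ref{projection}, $H^q(u_*u^*\cF,\cA^{-1})$ is almost isomorphic to $H^q(h_{2*}u^*\cF,-1),$ which is almost zero by \ref{rootcover} and \ref{projspace}. So $H^q(\cF,\cA^{-1})$ is almost a quotient of $H^{q-1}(\cF',\cA^{-1}),$ where $\cF'=u_*u^*\cF/\cF$ is perverse. We conclude by induction on $q,$ the assertion being clear for $q<-\dim\fV_C.$
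\end{proof}

\section{Coherent classes}

\begin{parag}
In this section, $\fX$ is a smooth projective $W$-scheme of pure relative dimension $n$ and $\cG$ is a vector bundle on $\fX.$ The morphism of ringed topoi of \ref{deftwisted} induces $\Ox_C$-linear maps
$$\iota:H^j(\fX,\cG)\otimes_W\Ox_C=H^j(\fX_{\Ox_C},\cG)\ra\hH^j(\Z_p,\cG).$$
For $x\in H^j(\fX,\cG),$ we write $\iota(x)$ for $\iota(x\otimes1).$
\end{parag}

\begin{parag}\label{HT}
Let $\widehat{\fX}$ be the $p$-adic completion of $\fX_{\Ox_C}$ and $\nu$ the projection from the pro-\'etale site of $\fX_C^{\ad}$ to the Zariski site of $\widehat{\fX}.$ For a complex $M^{\bullet}$ of $\varpi$-torsion-free modules, set
$$(\eta_{\varpi}M)^i=\{x\in\varpi^iM^i\ :\ dx\in\varpi^{i+1}M^{i+1}\}.$$
This defines a functor $L\eta_{\varpi}$ on the derived category (\cite{BMS} \S6). Set
$$R=R\nu_*\widehat{\Ox}^+,\qquad\widetilde{\Omega}=L\eta_{\varpi}R.$$
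We have $\mathcal{H}^0(R)=\mathcal{H}^0(\widetilde{\Omega})=\Ox_{\widehat{\fX}}.$ We use the following analogue of the theorem of Deligne and Illusie (\cite{BMS} 8.3 and 8.15, \cite{Min} \S4): \emph{there is an isomorphism}
\begin{equation}\label{decomp}
\tau_{\le p-1}\widetilde{\Omega}\simeq\bigoplus_{i=0}^{p-1}\mathcal{H}^i(\widetilde{\Omega})[-i]
\end{equation}
\emph{in $D(\Ox_{\widehat{\fX}})$ that induces the identity on cohomology.}

We recall the reason. Up to a twist and a shift, $\tau_{\le1}\widetilde{\Omega}$ is the completed cotangent complex of $\widehat{\fX}$ over $\Z_p.$ It splits by the K\"unneth formula, because $\widehat{\fX}$ comes from $W.$ The cohomology of $\widetilde{\Omega}$ is the exterior algebra on $\mathcal{H}^1(\widetilde{\Omega}),$ so the splitting extends to the degrees $<p$ by antisymmetrization.
\end{parag}

\begin{proposition}\label{detect}
Let $j\le p-2$ and $x\in H^j(\fX,\cG).$ If $\iota(x)$ is almost zero, then $x=0.$
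\end{proposition}

\begin{proof}
Represent $R$ by a complex $M^{\bullet}$ of $\varpi$-torsion-free $\Ox_{\widehat{\fX}}$-modules. Multiplication by $\varpi^j$ sends $\tau_{\le j}M^{\bullet}$ into $\tau_{\le j}\eta_{\varpi}M^{\bullet}.$ Composing with the projection to the first summand of \eqref{decomp}, we get a morphism
$$\rho:\tau_{\le j}R\ra\Ox_{\widehat{\fX}}$$
whose restriction to $\mathcal{H}^0(R)=\Ox_{\widehat{\fX}}$ is multiplication by $\varpi^j.$

As $\fX$ is proper, $H^j(\widehat{\fX},\cG)=H^j(\fX,\cG)\otimes_W\Ox_C.$ The map $\iota$ is the composition
$$H^j(\widehat{\fX},\cG)\ra H^j(\widehat{\fX},\cG\otimes\tau_{\le j}R)=H^j(\widehat{\fX},\cG\otimes R)\ra\hH^j(\Z_p,\cG).$$
The existence of $\rho$ shows that the kernel of the first arrow is killed by $\varpi^j.$ The last arrow is an almost isomorphism, because $\widehat{\Ox}^+\ra R\varprojlim\Ox^+/p^r$ is one (\cite{ScholzeRigid} 3.18 and 4.10) and the \'etale and pro-\'etale cohomologies of $\cG^+/p^r$ agree. Hence $\fm\varpi^j(x\otimes1)=0.$

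If $x\ne0,$ the annihilator of $x$ is contained in $pW.$ By flatness, the annihilator of $x\otimes1$ is contained in $p\Ox_C.$ But $\fm\varpi^j\not\subset p\Ox_C,$ since $j<p-1.$
\end{proof}

\begin{proposition}\label{prim}
Let $\eta:\Z_p\ra\Z_p[2]$ be the first Chern class of a line bundle on $\fX_C,$ $0\le m<n$ and $x\in H^{m+1}(\fX,\cG).$ Then $\eta^{n-m}\iota(x)=0.$
\end{proposition}

\begin{proof}
The class $\eta$ is a difference of two very ample classes. By Bertini's theorem, $\eta^{n-m}$ is a $\Z$-linear combination of classes of smooth closed subschemes $i:Z\ra\fX_C$ of dimension $m.$ The cup product with the class of $Z$ factors as
$$\Z_p\ra i_*\Z_p\ra\Z_p[2(n-m)].$$
Let $\fZ$ be the schematic closure of $Z$ in $\fX_{\Ox_C}.$ It is sufficient to prove that the image of $\iota(x)$ in
$\hH^{m+1}(i_*\Z_p,\cG)=\hH^{m+1}(\Z_p,\cG|_{\fZ})$
is zero. By functoriality, this image comes from $H^{m+1}(\fZ,\cG|_{\fZ}).$

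The scheme $\fZ$ is projective and flat over $\Ox_C,$ so its closed fiber has dimension $m.$ Choose $m+1$ linear forms with no common zero on the closed fiber. By properness, they have no common zero on $\fZ.$ So $\fZ$ is covered by $m+1$ affine open subschemes, and $H^{m+1}(\fZ,\cG|_{\fZ})=0.$
\end{proof}

\section{The Lefschetz exponents}

\begin{parag}
In this section, $g:U\ra V$ is a morphism of projective schemes over an algebraically closed field of characteristic zero, with $U$ smooth and connected of dimension $n.$ We set $\cK=Rg_*\Z_p.$ We denote by $\eta:\cK\ra\cK[2]$ the morphism induced by the first Chern class of a $g$-ample line bundle.
\end{parag}

\begin{definition}\label{defexp}
For $0\le m<n,$ the \emph{Lefschetz exponent} $a_m(g,\eta)$ is the smallest integer $a\ge0$ for which there exist, in $D^b_c(V,\Z_p),$ a distinguished triangle
$$\cT\xrightarrow{u}\cK\ra\cQ\ra\cT[1]$$
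and a morphism $\Lambda:\cK[2(n-m)]\ra\cK$ such that
$$\cQ/p\in\pD^{\ge m+1}\qquad\text{and}\qquad\Lambda\circ\eta^{n-m}\circ u=p^au.$$
\end{definition}

\begin{proposition}\label{finite}
Such an integer exists for every $m.$ If hard Lefschetz holds over $\Z_p$ for $g$ and $\eta$ \eqref{introsetting}, then $a_m(g,\eta)=0$ for every $m.$
\end{proposition}

\begin{proof}
Suppose first that hard Lefschetz holds over $\Z_p.$ By Deligne's criterion, which is valid for any t-structure \cite{Deligne}, $\cK$ is the direct sum of its shifted perverse cohomology sheaves. For $i\ge0,$ let $\cP_i$ be the kernel of $\eta^{i+1}$ on $\pH^{n-i}(\cK),$ and choose a morphism $s_i:\cP_i[i-n]\ra\cK$ that induces its inclusion. By the Lefschetz decomposition of the perverse cohomology, the morphisms $\eta^l\circ s_i$ define an isomorphism
\begin{equation}\label{lefdec}
\bigoplus_{0\le l\le i}\cP_i[i-n-2l]\xrightarrow{\sim}\cK.
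\end{equation}
Let $\cT$ be the sum of the summands whose index $(i,l)$ satisfies $n-i+2l\le m,$ and let $\cQ$ be the sum of the others. The $\cP_i$ are torsion-free, so $\cQ/p\in\pD^{\ge m+1}.$ For a summand of $\cT,$ we have
$$l+(n-m)\le i-l\le i.$$
Hence $\eta^{n-m}$ sends it identically onto the summand of index $(i,l+n-m).$ The projections onto these summands define a morphism $\Lambda$ such that $\Lambda\circ\eta^{n-m}\circ u=u.$

In general, let $\mathcal{N}$ be the torsion subobject of $\pH^{m+1}(\cK).$ Let $\cQ$ be the cone of the canonical morphism $\mathcal{N}[-m-1]\ra{}^{\mathrm p}\tau_{\ge m+1}\cK,$ and let $u:\cT\ra\cK$ be the fiber of $\cK\ra\cQ.$ By \ref{perv}, $\cQ/p\in\pD^{\ge m+1}.$ After inverting $p,$ the morphism $u$ becomes ${}^{\mathrm p}\tau_{\le m}\cK\ra\cK.$ By the relative hard Lefschetz theorem (\cite{BBD} 6.2.10), the preceding argument applies with $\Q_p$-coefficients. It remains to clear denominators.
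\end{proof}

\begin{exmp}\label{examples}
(1) If $g$ is semismall, then $\cK/p\in\pD^{\ge n}$ and we can take $\cT=0.$ All the exponents vanish.

(2) Suppose that $V$ is smooth and connected, that $g$ is surjective, and that $U$ is the intersection, of codimension $c,$ of $c$ relatively ample divisors in a projective bundle $\pi:P\ra V.$ Take $\eta=c_1(\Ox_P(1)),$ and suppose that the degree $\delta$ of the generic fiber of $g$ is prime to $p.$ Then all the exponents vanish, whatever the singular fibers of $g$ are.

Indeed, $P\setminus U$ is covered by $c$ open subschemes that are affine over $V.$ By Artin's theorem, the cone of $R\pi_*\Fp\ra\cK/p$ lies in $\pD^{\ge n}.$ We can thus take for $\cT$ the sum of the $\Z_p[-2l]$ with $l\ge0$ and $\dim V+2l\le m,$ mapped to $\cK$ by the classes $\eta^l.$ Multiplication by $\eta^{m-\dim V-l},$ followed by the Gysin morphism of $g,$ gives morphisms $\cK[2(n-m)]\ra\Z_p[-2l],$ hence a morphism $\Lambda_0:\cK[2(n-m)]\ra\cT.$ The endomorphism $\Lambda_0\circ\eta^{n-m}\circ u$ of $\cT$ is triangular with diagonal entries $\delta,$ so it is invertible. We take for $\Lambda$ the composition of $\Lambda_0,$ of this inverse and of $u.$
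\end{exmp}

\section{Bounds for the torsion}

\begin{parag}
In this section and the next one, we keep the notation of \ref{introsetting}. In this section, $\cE$ is a negative vector bundle on $\fY.$ By \ref{almostvan}, we can take $\cE=\cA^{-1}.$ We set $\cK=Rf_{C*}\Z_p.$ By \ref{projection}, we have almost isomorphisms
\begin{equation}\label{push}
\hH^j(\cK,\cE)\ra\hH^j(\Z_p,f^*\cE),
\end{equation}
which commute with the action of the Chern classes of line bundles on $\fX_C.$

In the two proofs below, we work in the quotient of the category of $\Ox_C$-modules by the subcategory of almost zero modules, where \eqref{push} is an isomorphism. For $x\in H^j(\fX,f^*\cE),$ we denote by $\langle x\rangle$ the subobject of $\hH^j(\cK,\cE)$ that corresponds to $\Ox_C\,\iota(x).$
\end{parag}

\begin{theorem}\label{bound1}
Let $\eta$ be the first Chern class of an $f_C$-ample line bundle and $1\le j\le\min(n,p-2).$ The torsion submodule of $H^j(\fX,f^*\cE)$ is killed by $p^{a_{j-1}(f_C,\eta)}.$
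\end{theorem}

\begin{proof}
Set $m=j-1$ and $a=a_m(f_C,\eta),$ and choose $\cT,$ $u,$ $\cQ$ and $\Lambda$ as in \ref{defexp}. We have an exact sequence
$$\hH^{m+1}(\cT,\cE)\xrightarrow{u}\hH^{m+1}(\cK,\cE)\ra\hH^{m+1}(\cQ,\cE).$$
Let $x\in H^{m+1}(\fX,f^*\cE)$ be a torsion class. Then $\langle x\rangle$ is killed by a power of $p.$ By \ref{negative}, its image in $\hH^{m+1}(\cQ,\cE)$ is zero, so it is contained in the image of $u.$ On the image of $u,$ multiplication by $p^a$ is equal to $\Lambda\circ\eta^{n-m}.$ By \ref{prim}, $\eta^{n-m}$ vanishes on $\langle x\rangle.$ Therefore $p^a\langle x\rangle=0,$ that is, $\iota(p^ax)$ is almost zero. By \ref{detect}, $p^ax=0.$
\end{proof}

\begin{theorem}\label{bound2}
Let $S$ be a finite set of closed points of $\fY_C$ such that $f_C$ is semismall over the complement of $S,$ and set $F=f_C^{-1}(S).$ Let $j\le\min(n,p-2).$ If $p^b$ kills the torsion submodule of
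$$H^j_F(\fX_C,\Z_p)\simeq H_{2n-j}(F,\Z_p),$$
then it kills the torsion submodule of $H^j(\fX,f^*\cE).$
\end{theorem}

\begin{proof}
Let $i:S\ra\fY_C$ be the inclusion and $h$ the inclusion of the complement. Consider the distinguished triangle
$$\cT=i_*i^!\cK\ra\cK\ra\cQ=Rh_*h^*\cK\ra\cT[1].$$
By \ref{semismall} and the left t-exactness of $Rh_*,$ we have $\cQ/p\in\pD^{\ge n}\subset\pD^{\ge j}.$ By \ref{negative}, the morphism $\hH^j(\cT,\cE)\ra\hH^j(\cK,\cE)$ is a monomorphism, and its image contains $\langle x\rangle$ for every torsion class $x\in H^j(\fX,f^*\cE).$

The complex $\cT$ is supported on finitely many $C$-points, and $R\Gamma(\fY_C,\cT)=R\Gamma_F(\fX_C,\Z_p).$ Hence $\hH^j(\cT,\cE)$ is a direct summand of a finite sum of copies of $H^j_F(\fX_C,\Z_p)\otimes_{\Z_p}\Ox_C.$ Its torsion is killed by $p^b.$ So $\iota(p^bx)$ is almost zero, and $p^bx=0$ by \ref{detect}.
\end{proof}

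\section{Vanishing theorems}

\begin{parag}
We consider the following property of $f$:
\begin{quote}
$(\ast)$ For every negative vector bundle $\cE$ on $\fY$ and every $j\le\min(n,p-2),$ the $W$-module $H^j(\fX,f^*\cE)$ is torsion-free.
\end{quote}
\end{parag}

\begin{proposition}\label{conditions}
Property $(\ast)$ holds if there exists $\eta$ such that $a_m(f_C,\eta)=0$ for all $0\le m<n.$ It holds under each of the conditions (a), (b) and (c) of \ref{introA}.
\end{proposition}

\begin{proof}
For $j=0,$ there is nothing to prove, since $\fX$ is flat over $W.$ The first assertion then follows from \ref{bound1}. It implies case (a) by \ref{finite}. Case (b) follows from \ref{bound2}. It remains to prove that (c) implies (b).

Let $E\subset\fX_C$ be the locus where $f_C$ is not quasi-finite. For $d\ge1,$ let $V_d\subset\fY_C$ be the closed subset over which the fibers have dimension $\ge d.$ If an irreducible component of $V_d$ has dimension $s,$ then $s+d\le\dim E.$ If moreover $s\ge1,$ we get
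$$s+2d=2(s+d)-s\le(n+1)-1=n.$$
So $f_C$ is semismall over the complement of the finite set $S$ of isolated points of the $V_d.$

The scheme $F=f_C^{-1}(S)$ has dimension at most $(n+1)/2.$ By duality, for every $r\ge1,$ the module $H^j_F(\fX_C,\Z/p^r\Z)$ is zero for $j<n-1.$ For $j=n-1,$ it is free over $\Z/p^r\Z,$ with a basis given by the classes of the irreducible components of $F$ of dimension $(n+1)/2.$ Hence $H^j_F(\fX_C,\Z_p)\ra H^j_F(\fX_C,\Fp)$ is surjective for $j\le n-1,$ which means that $H^j_F(\fX_C,\Z_p)$ is torsion-free for $j\le n.$
\end{proof}

\begin{parag}\label{charzero}
We use the following results in characteristic zero (\cite{Kollar} 2.1). For every ample line bundle $\cA'$ on $\fY_K,$ we have
\begin{align}
H^q(\fY_K,R^if_{K*}\omega_{\fX_K}\otimes\cA')&=0\qquad(q>0,\ i\ge0),\label{K1}\\
R^if_{K*}\omega_{\fX_K}&=0\qquad(i>n-\kappa).\label{K2}
\end{align}
By the Leray spectral sequence and Serre duality, they imply that $H^j(\fX_K,f_K^*\cA'^{-1})=0$ for $j<\kappa.$
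\end{parag}

\begin{proposition}\label{KVrange}
Suppose that $(\ast)$ holds. Then, with no restriction on $n,$
$$H^j(X,f_k^*\cA^{-1})=0\qquad\text{for}\ j<\min(\kappa,p-2).$$
\end{proposition}

\begin{proof}
By \ref{almostvan}, $\cA^{-1}$ is negative. So $H^j(\fX,f^*\cA^{-1})$ and $H^{j+1}(\fX,f^*\cA^{-1})$ are torsion-free. The first one is torsion by \ref{charzero}, hence zero. We conclude by the long exact sequence of multiplication by $p.$
\end{proof}

\begin{theorem}\label{vanishing}
Suppose that $n\le p-2$ and that $(\ast)$ holds. Then assertions (1) to (5) of \ref{introA} hold.
\end{theorem}

\begin{proof}
For a vector bundle $\cB$ on $\fY,$ set $M^i(\cB)=H^i(\fX,\omega_{\fX}\otimes f^*\cB).$ Suppose that $\cB^{\vee}$ is negative. By $(\ast),$ all the modules $H^j(\fX,f^*\cB^{\vee})$ are free, since they vanish for $j>n.$ By Grothendieck duality, $R\Gamma(\fX,\omega_{\fX}\otimes f^*\cB)$ is the $W$-dual of $R\Gamma(\fX,f^*\cB^{\vee})[n].$ It follows that, for every $i,$
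\begin{equation}\label{free}
M^i(\cB)\ \text{is free}\qquad\text{and}\qquad M^i(\cB)/p=H^i(X,\omega_X\otimes f_k^*\cB).
\end{equation}
By \ref{almostvan}, this applies to $\cB=\cA^e$ for every $e\ge1,$ which proves (1).

For $e$ large, $M^i(\cA^e)=H^0(\fY,R^if_*\omega_{\fX}\otimes\cA^e).$ The kernel of $p$ on $R^if_*\omega_{\fX}$ is thus a coherent sheaf whose large twists have no sections, so it is zero. The long exact sequence of multiplication by $p$ then gives $R^if_*\omega_{\fX}/p=R^if_{k*}\omega_X.$ This proves (2). Assertion (4) follows from (2) and \eqref{K2}, and assertion (3) from \ref{KVrange}.

We now prove (5). Set $\cG^i=R^if_{k*}\omega_X$ and $\cQ^0=\cA.$ We construct inductively exact sequences of vector bundles on $\fY$
\begin{equation}\label{resolution}
0\ra\cQ^l\ra\cB^l\ra\cQ^{l+1}\ra0\qquad(l\ge0)
\end{equation}
as follows. Choose $e_l\ge1$ so large that $(\cQ^l)^{\vee}\otimes\cA^{e_l}$ is globally generated and that the sheaves $\cG^i\otimes\cA^{e_l}$ have no higher cohomology. Then dualize a surjection from a finite sum of copies of $\cA^{-e_l}$ to $(\cQ^l)^{\vee}.$ Thus $\cB^l$ is a sum of copies of $\cA^{e_l}.$ By \ref{almostvan}, \ref{negative} and induction on $l,$ the duals of $\cB^l$ and $\cQ^l$ are negative. So \eqref{free} applies to them.

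By \eqref{K1} and induction on $l,$ the sheaves $R^if_{K*}\omega_{\fX_K}\otimes\cB^l$ and $R^if_{K*}\omega_{\fX_K}\otimes\cQ^l$ have no higher cohomology. It follows that the sequences
\begin{equation}\label{short}
0\ra M^i(\cQ^l)\ra M^i(\cB^l)\ra M^i(\cQ^{l+1})\ra0
\end{equation}
are exact after inverting $p.$ The connecting morphisms $M^i(\cQ^{l+1})\ra M^{i+1}(\cQ^l)$ then have torsion images in free modules, so they are zero. Hence \eqref{short} is an exact sequence of free $W$-modules, and it remains exact modulo $p.$ Splicing these sequences, we see that the complex
$$H^i(X,\omega_X\otimes f_k^*\cB^{\bullet})$$
has no cohomology in positive degrees.

By the choice of the $e_l$ and the Leray spectral sequence, this complex is $H^0(Y,\cG^i\otimes\cB^{\bullet}).$ The sequences \eqref{resolution} are locally split, so $\cG^i\otimes\cB^{\bullet}$ is a resolution of $\cG^i\otimes\cA,$ and its terms have no higher cohomology. The complex therefore computes $H^*(Y,\cG^i\otimes\cA).$ This proves (5).
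\end{proof}

\begin{corollary}
Keep the hypotheses of \ref{vanishing}. Every section of $\omega_X\otimes f_k^*\cA$ lifts to a section of $\omega_{\fX}\otimes f^*\cA.$ In particular, if $\omega_{\fX}\simeq f^*\cA,$ then
$$\dim_kH^0(X,\omega_X^e)=\dim_KH^0(\fX_K,\omega_{\fX_K}^e)\qquad\text{for every}\ e\ge2.$$
\end{corollary}

\begin{proof}
Apply \eqref{free} to $\cA$ and to $\cA^{e-1}.$
\end{proof}

\begin{remark}\label{godeaux}
Assertion (1) of \ref{introA} requires a hypothesis on $f_C,$ already when $\fY=\operatorname{Spec}W.$ Let $p\ge5,$ and let $\fX$ be a Godeaux--Serre surface over $W,$ the quotient of a smooth complete intersection surface by a free action of $\Z/p\Z.$ Then $H^1(\fX_K,\Ox)=0,$ whereas $H^1(X,\Ox_X)\ne0$ by Artin--Schreier theory. So $H^2(\fX,\Ox_{\fX})$ has nonzero torsion, and so has $H^1(\fX,\omega_{\fX})$ by duality. Here the torsion submodule of $H^2(\fX_C,\Z_p)$ is $\Z/p\Z,$ so the bound of \ref{bound2} is attained.
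\end{remark}

\end{document}
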